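\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\bK}{\overline{K}}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Disc}{Disc}

\title{Integral division points for Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

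\begin{document}

\begin{abstract}
We prove the analog of the conjecture of Grant and Ih on integral division points for all powers of a Drinfeld module of generic characteristic over a global field. The points of a division module of finite rank that are integral with respect to a hypersurface can be Zariski dense exactly when the hypersurface is a translate of a torsion hypersurface by a point of that module. The main tool is a lower bound, valid at every place, for the nonzero values of a polynomial at division points.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Siegel \cite{Siegel}, a finitely generated group of algebraic points on an elliptic curve contains only finitely many points that are $S$-integral with respect to a given point. Baker, Ih, and Rumely \cite{BIR} proved the same for the torsion group, provided that the given point is not torsion. Grant and Ih \cite{GI} proposed a common generalization. Let $\Gamma$ be the division group of a finitely generated subgroup of a semiabelian variety over a number field. They conjectured that the points of $\Gamma$ that are $S$-integral with respect to a nonzero effective divisor are not Zariski dense, unless the divisor is a translate of a torsion divisor by a point of $\Gamma$. They proved this in dimension one.

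Now let $K$ be a finite extension of $\Fq(t)$, and let $\phi:\Fq[t]\to K\{\tau\}$ be a Drinfeld module of generic characteristic, with canonical height $\hhat$. Ghioca and Tucker \cite[Theorem 1.1]{GT} showed that if $\beta\in K$ is not torsion, then only finitely many of the points $\phi_Q(\beta)$ are $S$-integral with respect to $0$. In \cite{GT2} they treated finitely generated submodules of $\Ga(K)$ and an arbitrary point in place of $0$, for fields with one infinite place, and granting an analog at finite places of Bosser's bound \cite{Bosser} for linear forms in logarithms. Coccia and Ghioca \cite{CG} removed the restriction on the infinite places. For modules without complex multiplication, Ghioca \cite{Ghioca} treated backward orbits of nontorsion points and, assuming good reduction at all finite places, the torsion submodule. All of these results are in dimension one. For abelian varieties over function fields, integral torsion points have recently been studied by de Jong, Looper, and Shokrieh \cite{JLS}.

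In this paper we treat all modules of finite rank, in all dimensions, with no further hypothesis on $\phi$ or $K$. Let $\phi$ act coordinatewise on $\Ga^n$. A \emph{division module of finite rank} is a set
$$\Gamma=\{x\in\Ga^n(\bK)\;:\;\phi_b(x)\in\Gamma_0\text{ for some nonzero }b\in\Fq[t]\},$$
where $\Gamma_0$ is a finitely generated $\phi$-submodule. We begin with the case $n=1$.

\begin{theorem}\label{thm:one}
Let $\Gamma\subset\Ga(\bK)$ be a division module of finite rank, let $\alpha\in K$, and let $S$ be a finite set of places of $K$. For every $\epsilon>0$, only finitely many $\gamma\in\Gamma$ with $\hhat(\gamma-\alpha)\ge\epsilon$ are $S$-integral with respect to $\alpha$. If $\alpha\notin\Gamma$, then only finitely many $\gamma\in\Gamma$ are $S$-integral with respect to $\alpha$.
\end{theorem}

This contains the finiteness theorems for Drinfeld modules quoted above. For instance, a finitely generated submodule has only finitely many points with $\hhat(\gamma-\alpha)<1$.

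A \emph{coset} in $\Ga^n$ is a translate of an irreducible $\phi$-stable algebraic subgroup. A \emph{torsion hypersurface} is a finite union of cosets of codimension one, each containing a torsion point. Our main result is the full analog of the conjecture of Grant and Ih.

\begin{theorem}\label{thm:main}
Let $\Gamma\subset\Ga^n(\bK)$ be a division module of finite rank, and let $D\subset\Ga^n$ be a nonempty hypersurface defined over $K$.
\begin{enumerate}
\item[(i)] Suppose that $D$ is not a translate of a torsion hypersurface by a point of $\Gamma$. Then for every finite set $S$ of places of $K$, the points of $\Gamma$ that are $S$-integral with respect to $D$ lie in finitely many cosets of dimension less than $n$.
\item[(ii)] If $D$ is such a translate, then these points are Zariski dense for all sufficiently large $S$.
\end{enumerate}
\end{theorem}

Both theorems rest on the following inequality. Given $\beta_1,\dots,\beta_r\in K$, we say that $\gamma\in\Ga^n(\bK)$ has \emph{level} at most $\ell$ if
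\begin{equation}\label{eq:level}
\phi_b(\gamma_s)=\sum_{j=1}^r\phi_{a_{sj}}(\beta_j)\qquad(1\le s\le n)
\end{equation}
for some $b\neq0$ and $a_{sj}$ in $\Fq[t]$, all of degree at most $\ell$. The \emph{size} of a polynomial over $\bK$ is the maximum of its degree and the Weil heights of its coefficients.

\begin{theorem}\label{thm:lower}
Fix $n$, points $\beta_1,\dots,\beta_r\in K$, and a place $v$ of $K$, extended to $\bK$. There is a constant $\kappa$ with the following property. Let $\delta\ge2$, let $F\in K[X_1,\dots,X_n]$ have size at most $\delta$, and let $\gamma$ have level at most $\delta$, with $\log|\gamma_s|_v\le\delta$ for all $s$. Then either $F(\gamma)=0$ or
$$\log|F(\gamma)|_v\ge-\delta^{\kappa}.$$
\end{theorem}

Liouville's inequality gives only a bound exponential in $\delta$. Bosser's theorem is sharper in the cases it covers, but Theorem~\ref{thm:lower} applies to arbitrary polynomials and to all places.

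Several ingredients of the proofs come from elsewhere. We differentiate with respect to the base field, as in \cite{BM}. The polynomials $G_s$ of Section~\ref{sec:lower} are a form of Anderson's generating functions \cite{Anderson}. Our zero estimate follows the pattern of those in Mahler's method \cite{Nishioka}; it uses Frobenius-invariant coordinates as in \cite{Papanikolas}, and Pink's Kummer theory \cite{Pink}. Lemma~\ref{lem:vandermonde} is a version of Baker's estimate \cite{Baker}. Proposition~\ref{prop:positive} uses $\fp$-torsion points that are $\fp$-adically close to $0$, as Amoroso and David \cite{AD} and Galateau \cite{Galateau} do for the Bogomolov problem.

The paper is organized as follows. Section~\ref{sec:notation} contains notation and the results that we quote. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. In Section~\ref{sec:main} we use it to compare averages over Galois orbits with averages over torsion translates, and we deduce Theorems~\ref{thm:one} and~\ref{thm:main}, the latter by a descent on the level. Section~\ref{sec:further} lists some remaining questions.

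\section{Notation}\label{sec:notation}

\subsection{Drinfeld modules}
Let $p$ be the characteristic, $A=\Fq[t]$, and $|a|=q^{\deg a}$ for $a\in\Fq(t)$. Write $\phi_t=\sum_{i=0}^dc_i\tau^i$, where $\tau(x)=x^q$, $c_0=t$, and $d\ge1$. We write $\phi[a]$ for the kernel of $\phi_a$ and $\phi_{\tor}$ for the torsion submodule. The endomorphism ring $\cE$ of $\phi$ over $\bK$ is a commutative domain, free of finite rank over $A$ (see \cite{Goss}). Enlarging $K$ and conjugating $\phi$ by a scalar affect only $S$ and $\kappa$ in our theorems. So we assume that $c_d=1$ and $\cE\subset K\{\tau\}$.

For nonzero $e\in\cE$, let $\deg e$ be the degree of the polynomial $e(X)$. Its leading coefficient lies in $\mathbb{F}_{q^d}$ and its roots are torsion. Hence $e(X)$ has size $O(\deg e)$, and at most $q^{d(s+1)}$ endomorphisms have degree at most $q^s$. Since $\phi_b$ is separable, an endomorphism that vanishes on $\phi[b]$ lies in $b\cE$. We will also use that a finite $A$-module with annihilator $(a)$ has at least $|a|$ elements, and that a nonzero polynomial of degree less than $|a|^d$ cannot vanish on all of $\phi[a]^m$.

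\subsection{Valuations and heights}
We normalize the absolute values $|\cdot|_v$ of $K$ so that the product formula holds, and we fix an extension of each to $\bK$. Brackets $\langle\cdot\rangle$ denote the mean over all conjugates over $K$. Thus $h(x)=\sum_v\langle\log^+|x|_v\rangle$ and $\hhat(x)=\sum_v\langle\hhat_v(x)\rangle$, where
$$\hhat_v(x)=\lim_{j\to\infty}q^{-dj}\log^+|\phi_{t^j}(x)|_v .$$
The function $\hhat_v-\log^+|\cdot|_v$ is bounded, and it is zero when the $c_i$ are integral at $v$. We have $\hhat_v(x+y)\le\max(\hhat_v(x),\hhat_v(y))$ and $\hhat_v(e(x))=(\deg e)\hhat_v(x)$; see \cite{Denis,Poonen}. The height of a tuple is the sum of the heights of its coordinates, and its absolute value is the maximum of their absolute values. The letter $C$ denotes constants that depend only on the fixed data.

\subsection{Division points}
We quote three results.

\begin{fact}[Pink]\label{fact:pink}
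Let $\cF$ be a finitely generated extension of $K$, and let $y_1,\dots,y_m\in\cF$ be linearly independent over $\cE$. Then the group $\Gal(\cF^{\sep}/\cF(\phi_{\tor}))$ acts on the division points of $(y_1,\dots,y_m)$ by translations through an open subgroup of $T_{\mathrm{ad}}(\phi)^m$, where $T_{\mathrm{ad}}(\phi)$ is the adelic Tate module. In particular this subgroup contains $cT_{\mathrm{ad}}(\phi)^m$ for some nonzero $c\in A$.
\end{fact}

This is \cite[Theorem 1.6(c)]{Pink}, applied to an isogenous Drinfeld module whose coefficient ring is the normalization of $\cE$; see \cite[Sections 3 and 4]{Pink} for this reduction.

\begin{fact}[Breuer \cite{Breuer}]\label{fact:breuer}
A finite extension $L$ of $K$ contains at most $C[L:K]^2$ torsion points.
\end{fact}

\begin{fact}[Scanlon \cite{Scanlon}]\label{fact:scanlon}
An irreducible subvariety of $\Ga^n$ in which the torsion points are Zariski dense is a coset.
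\end{fact}

Fix a free $\cE$-module $\Lambda_0\subset K$ with $A$-basis $\beta_1,\dots,\beta_r$, and let $\Lambda\subset K^{\sep}$ be its division module. After enlarging $K$, we can choose $\Lambda_0$ so that $\Lambda$ contains any given finite set. We may therefore assume that $\Gamma\subset\Lambda^n$ in Theorems~\ref{thm:one} and~\ref{thm:main}. We may also assume that the $\beta_j$ of Theorem~\ref{thm:lower} are the present ones, since this increases levels by at most a constant.

For $\gamma\in\Lambda^n$, let $\ell(\gamma)\ge1$ be the least integer for which \eqref{eq:level} can be solved. There are $q^{O(s)}$ points of level at most $s$. The conjugates of $\gamma$ differ from $\gamma$ by torsion points, so they have the same local heights. They also have the same level.

\begin{lemma}\label{lem:level}
\begin{enumerate}
\item[(a)] If $x\in\Lambda$ has coordinates $\rho_j\in\Fq(t)$ in the basis $(\beta_j)$ of $\Lambda/\phi_{\tor}$, then $C^{-1}\max|\rho_j|^d\le\hhat(x)\le C\max|\rho_j|^d$.
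\item[(b)] For $\gamma,\gamma'\in\Lambda^n$ and nonzero $a\in A$, $e\in\cE$, we have
\begin{gather*}
\ell(\gamma+\gamma')\le\ell(\gamma)+\ell(\gamma'),\qquad \ell(\gamma)\le\ell(\phi_a(\gamma))+\deg a,\\
\ell(e(\gamma))\le\ell(\gamma)+C\log(2\deg e).
\end{gather*}
\item[(c)] We have $\ell(\gamma)\le C\log\bigl(2+[K(\gamma):K]+\hhat(\gamma)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many $\hhat_v$ are nonzero on $\Lambda$, and $\max_v\hhat_v^{1/d}$ extends to a seminorm on $\Fq((1/t))^r$. If it vanished at some $\rho\ne0$, the polynomial parts of the vectors $t^i\rho$ would give infinitely many points of $K$ of bounded height. So it is a norm, and (a) follows. The first two parts of (b) are clear, and the third follows from (a) applied to the $e(\beta_j)$.

For (c) we may take $n=1$. Let $(y_i)$ be an $\cE$-basis of $\Lambda_0$, and write $\phi_b(\gamma)=\sum e_i(y_i)+\zeta$ with $\zeta$ torsion and $b\ne0$ of least degree. By Fact~\ref{fact:pink}, the Galois orbit of $\gamma$ contains a translate of the module $\sum ce_i(\phi[b])$. If $a$ kills this module, then $ace_i\in b\cE$ for all $i$, so $b$ divides $ac$. Hence $|b|\le|c|\,[K(\gamma):K]$. Fact~\ref{fact:breuer} bounds the order of $\zeta\in K(\gamma)$, and (a) bounds the coordinates of $\sum e_i(y_i)$.
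\end{proof}

By (a), a point of $(\Lambda/\phi_{\tor})^n$ that lies outside an $\Fq(t)$-subspace has positive distance from it with respect to $\hhat$.

\subsection{Integrality}
Let $D$ be the zero set of $F\in K[X_1,\dots,X_n]$. A point $\gamma\in\Ga^n(\bK)$ is \emph{$S$-integral with respect to $D$} if
$$|F(\gamma^\sigma)|_v=\|F\|_v\max(1,|\gamma^\sigma|_v)^{\deg F}$$
for all $v\notin S$ and all conjugates $\gamma^\sigma$, where $\|F\|_v$ is the Gauss norm. This says that the closures of $\gamma$ and $D$ in $\mathbb{P}^n$ do not meet outside $S$. For $n=1$ it is the definition used in \cite{GT}. It is preserved when we enlarge $K$ or $S$, or pass to a component of $D$.

Fix $z\in K$ such that $K/\Fq(z)$ is finite and separable. We always take $S$ so large that outside $S$ the elements $c_i$, $\beta_j$, $z$ are integral and $dz$ has no zero. Then the elements of $\Lambda$ and the coefficients of all endomorphisms are $S$-integers. When $F$ is fixed, we also assume that its nonzero coefficients are $S$-units. Then $\gamma\in\Lambda^n$ is $S$-integral if and only if $F(\gamma)$ is an $S$-unit. For $x\in\bK^{\times}$, put
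$$\fn(x)=\sum_{v\in S}\langle\log|x|_v\rangle=-\sum_{v\notin S}\langle\log|x|_v\rangle .$$
This homomorphism is nonnegative on $S$-integers and vanishes on $S$-units.

\subsection{Elimination}
We will need the following standard estimates, uniformly in the field of definition. In the next lemma, ``bounded'' means at most $\delta^{C}$, with $C$ depending only on $N$.

\begin{lemma}\label{lem:elim}
Let $E/K$ be finite, let $\delta\ge2$, and let $Z\subset\mathbb{A}^N$ be the zero set of at most $\delta$ polynomials $R_j$ over $E$ of size at most $\delta$.
\begin{enumerate}
\item[(a)] If a polynomial $R$ over $E$ of size at most $\delta$ vanishes on $Z$, then $R^k=\sum A_jR_j$ over $E$, with $k$ and the sizes of the $A_j$ bounded.
\item[(b)] The sum of the degrees of the geometric components of $Z$ is bounded. The closure of each coordinate projection of $Z$, and each $E$-irreducible component of $Z$, is the zero set of boundedly many polynomials over $E$ of bounded size.
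\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the effective Nullstellensatz \cite{Kollar} bounds $k$ and the degrees. Cramer's rule then bounds the heights, because the height of a determinant is at most the sum of the heights of its entries.

The first claim of (b) is B\'ezout's inequality. It shows that the closure of a projection is cut out over $\bK$ in bounded degree. By \cite{Kollar}, this closure is then cut out by the polynomials $\sum A_jR_j$, with $\deg A_j$ bounded, that involve only the remaining variables. These form a vector space which, by Cramer's rule, has a basis over $E$ of bounded size.

To find the components we may intersect with one equation at a time, in at most $N$ rounds. So assume that $Z$ has pure dimension $w<N$. Let $M$ run over the $(w+1)\times N$ matrices. For an $E$-component $Z'$, the closure of $\{(M,Mx):x\in Z'\}$ is an $E$-irreducible hypersurface $R=0$. By the claim on projections, $R$ divides a nonzero polynomial of bounded size. By Gauss's lemma, $R$ has bounded size once one of its coefficients is $1$. The coefficients of $R(M,MX)$, as a polynomial in $M$, cut out $Z'$.
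\end{proof}

\section{A lower bound at division points}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. We will attach to a division point a smallest variety of controlled size to which it is very close. We then show that this variety is a union of cosets and that it contains the point.

\subsection{Taylor series}
Let $f\mapsto\wt f=\sum_jf^{[j]}u^j$ be the unique $\Fq$-algebra homomorphism $K^{\sep}\to K^{\sep}[[u]]$ with $f^{[0]}=f$ and $\wt z=z+u$. It commutes with $\Gal(K^{\sep}/K)$, so $f^{[j]}\in K(f)$. We apply it to polynomials coefficientwise. For nonzero $b\in A$, let $E_b=K(\phi_b^{-1}(\Lambda_0))$, a finite Galois extension of $K$.

\begin{lemma}\label{lem:taylor}
Let $\ell\ge\max(1,\deg b)$ and $f\in E_b^{\times}$.
\begin{enumerate}
\item[(a)] For each place $v$ there is $C_v$, independent of $b$, $\ell$, and $f$, such that $\log|f^{[j]}/f|_v\le C_v\ell j$ for all $j$, and $\log|\zeta|_v\ge-C_v\ell$ for all nonzero $\zeta\in\phi[b]$.
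\item[(b)] We have $h(f^{[j]}/f)\le Cj\bigl(\ell+\sum_{v\notin S}\langle\,\bigl|\log|f|_v\bigr|\,\rangle\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v$. For $0<\rho\le1$, let $\mathcal{B}_\rho$ be the ring of series for which $\|\sum f_ju^j\|=\sup|f_j|_v\rho^j$ is finite. This norm is multiplicative. If a field is mapped into $\mathcal{B}_\rho$, then
\begin{equation}\label{eq:radius}
\|\wt f\|=|f|_v
\end{equation}
for all its elements, since the inequality $\ge$ holds for both $f$ and $1/f$.

The field $K$ is mapped into $\mathcal{B}_{\rho_0}$ for some $\rho_0$. Indeed, this holds for $\Fq(z)$ when $\rho_0$ is at most the distance from $z$ to $\overline{\mathbb{F}}_q$, and the series of a primitive element of $K/\Fq(z)$ has positive radius of convergence. If $v\notin S$, then the local ring of any extension unramified at $v$ is formally \'etale over $\Fq[z]$. So in such an extension integral elements have integral series. Moreover $z-\bar z$ is a uniformizer, where $\bar z\in\overline{\mathbb{F}}_q$ is the residue of $z$, so \eqref{eq:radius} holds in this extension with $\rho=\rho_0=|z-\bar z|_v$.

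The field $E_b$ is generated by the $y$ with $\phi_b(y)=\beta\in\{0,\beta_1,\dots,\beta_r\}$. For $i\le\deg b$ the points $y_i=\phi_{t^i}(y)$ satisfy $\hhat_v(y_i)\le\hhat_v(\beta)$, so they are bounded. Let $\rho\le\rho_0$. There is $M\ge\max|c_i|_v$, depending only on $v$ and equal to $1$ for $v\notin S$, such that $\|\wt\beta-\beta\|\le M\rho$ and
$$\|\wt\phi_t(y_i+w)-y_{i+1}\|\le M\max(\rho,\|w\|)\qquad\text{for }\|w\|\le1 .$$
By induction, $\|\wt\phi_b(y)-\wt\beta\|\le M^\ell\rho$ if $M^\ell\rho\le1$. Also $\phi_b$ maps the disc of radius $M^{-\ell}$ into the unit disc, so its coefficient of $\tau^i$ is at most $M^{\ell q^i}$. Hence $\wt\phi_b(w)=\wt bw+N(w)$, where $\|N(w)\|\le M^{2\ell}\|w\|^2$ for $\|w\|\le M^{-\ell}$.

Put $\varepsilon=\min(1,|b|_v)M^{-2\ell}$ and $\rho=\min(\rho_0,\min(1,|b|_v)^2M^{-3\ell})$. The map
$$w\longmapsto-\wt b^{-1}\bigl(\wt\phi_b(y)-\wt\beta+N(w)\bigr)$$
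preserves the ball $\|w\|\le\varepsilon$, and its iterates at $0$ converge $u$-adically to $\wt y-y$. Thus $E_b$ is mapped into $\mathcal{B}_\rho$, and \eqref{eq:radius} gives the first part of (a). If $0<|\zeta|_v<\varepsilon$, then the linear term of $\phi_b(\zeta)$ dominates. This gives the second part.

In (b), the places in $S$ contribute $O(j\ell)$. So do the places $v\notin S$ that divide $b$, where $\rho=|b|_v^2$. At any other place $E_b/K$ is unramified. There $\log^+|f^{[j]}/f|_v$ is zero if $|f|_v=1$, and otherwise it is at most $j\log(1/\rho_0)\le j\bigl|\log|f|_v\bigr|$. The same holds for all conjugates of $f$.
\end{proof}

\subsection{The locus of a sequence of points}
Our proofs are by contradiction and deal with sequences of counterexamples. Fix a nonprincipal ultrafilter on the positive integers $\iota$, and real numbers $\delta=\delta_\iota\ge2$. Points, fields, and polynomials may now depend on $\iota$, which we suppress; $\phi$, $K$, $\Lambda$, $S$, and the number of variables do not. An assertion is understood to hold for all $\iota$ in some set of the ultrafilter.

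A real number is \emph{moderate} if it is at most $\delta^C$ for some $C$ independent of $\iota$. A polynomial is moderate if its size is, and a variety is moderate if it is the zero set of moderately many polynomials whose maximal size is moderate.

Let $\gamma\in\Lambda^n$ have moderate level. We work in one of two settings.
\begin{enumerate}
\item[(E)] \emph{The exact setting.} We are given a field $E$ with $K\subset E\subset E_b$ and $\deg b$ moderate. An element of $\bK[T]$ is \emph{negligible} if it is zero. We give $\bK[T]$ the trivial absolute value.
\item[(A)] \emph{The approximate setting.} Here $E=K$, a place $v$ is fixed, and $\log^+|\gamma|_v$ is moderate. We give $\bK[T]$ the Gauss norm at $v$. An element $f$ is \emph{negligible} if $\log|f|_v\le-\delta^C$ for every constant $C$.
\end{enumerate}
In both settings we may assume that one $b$ serves for $E$ and for \eqref{eq:level}. Since we can select the worst member of a finite family for each $\iota$, statements about all moderate polynomials hold uniformly in families of moderate maximal size.

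\begin{lemma}\label{lem:locus}
Let $P\in\bK[T]^N$ with $\log^+|P|$ moderate. There is a moderate $E$-irreducible variety $V\subset\mathbb{A}^N$ such that a moderate polynomial over $E$ is negligible at $P$ if and only if it vanishes on $V$.
\end{lemma}

We call $V$ the \emph{locus} of $P$ over $E$.

\begin{proof}
If $R$ is a moderate polynomial over $E$, then $\log^+|R(P)|$ is moderate. Call a moderate variety \emph{close} if its equations are negligible at $P$. By Lemma~\ref{lem:elim}(a), every moderate polynomial that vanishes on a close variety is negligible at $P$. In particular, close varieties are nonempty. Let $V$ be a close $E$-irreducible variety of least dimension.

Suppose that $R$ is moderate and negligible at $P$, but does not vanish on $V$. Then $V\cap\{R=0\}$ is close. For each of its $E$-components, choose among the equations given by Lemma~\ref{lem:elim}(b) one that is largest at $P$. The product of the chosen equations is moderate and vanishes on the intersection, so it is negligible at $P$. It has moderately many factors, so its smallest factor is negligible. The corresponding component is close, contrary to the choice of $V$.
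\end{proof}

\subsection{A zero estimate}
Let $V$ be the locus of $\gamma$, let $Z$ be a geometric component of $V$, and let $\xi$ be a generic point of $Z$ over $\bK$. In this subsection and the next, we assume for some $m\ge1$ that
\begin{equation}\label{eq:indep}
\xi_1-\gamma_1,\ \dots,\ \xi_m-\gamma_m\quad\text{are linearly independent over }\cE .
\end{equation}

Let $\tau$ act on polynomials and series in $T$ through their coefficients. For $a\in A$ and $x\in E_b$, the difference $\phi_a(x)-a(T)x$ is the image under $\phi_t-T$ of an element of $E_b[T]$ of degree less than $\deg a$. So \eqref{eq:level} gives polynomials $G_s\in E_b[T]$ of moderate degree such that
\begin{equation}\label{eq:G}
(\phi_t-T)G_s=b(T)\gamma_s-B_s,\qquad B_s=\sum_ja_{sj}(T)\beta_j\in K[T].
\end{equation}
In setting (A) this gives $|G_s|_v^{q^d}\le C\max(1,|\gamma|_v,|G_s|_v^{q^{d-1}})$, so $\log^+|G_s|_v$ is moderate. Hence Lemma~\ref{lem:locus} applies to the point
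$$P=\bigl(T,\ \gamma,\ (\tau^iG_s)_{1\le s\le m,\ 0\le i<d}\bigr).$$
We write $(T,X,Y)$ for the corresponding variables. Let $*$ be the ring endomorphism of $E[T,X,Y]$ that fixes $T$, is the $q$-th power map on $E[X]$, sends $Y_{s,i}$ to $Y_{s,i+1}$ for $i<d-1$, and satisfies
$$Y_{s,d-1}^*=TY_{s,0}-\sum_{i<d}c_iY_{s,i}+b(T)X_s-B_s .$$
By \eqref{eq:G} we have $R^*(P)=\tau(R(P))$.

\begin{proposition}\label{prop:zero}
Assume \eqref{eq:indep}. If $R\in E[T,X,Y]$ is moderate and negligible at $P$, then $R(T,\xi,Y)=0$.
\end{proposition}

\begin{proof}
Let $W$ be the locus of $P$, and let $\fP\subset E[T,X,Y]$ be its prime ideal. The images under $*$ of the equations of $W$ are moderate and negligible at $P$, so they lie in $\fP$. As $\fP$ is the radical of the ideal generated by these equations, $\fP^*\subset\fP$.

The closure of the projection of $W$ to the coordinates $(T,X)$ is moderate. A polynomial $\sum R_k(X)T^k$ is negligible at $P$ exactly when all $R_k(\gamma)$ are. So this closure is $\mathbb{A}^1\times V$, which means that $\fP\cap E[T,X]$ is the kernel of $X\mapsto\xi$. Put $\cF=E_b(\xi)$. It follows that the polynomials $R(T,\xi,Y)$, for $R\in\fP$, generate a proper ideal $J$ of $\cF^{\sep}((T))[Y]$. Extend $*$ to this ring by letting it act as $\tau$ on coefficients. Then $J$ is stable under $*$ and under $\Gal(\cF^{\sep}/\cF)$. We show, for each $\iota$ separately, that $J=0$.

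The solutions of $(\phi_t-T)\omega=0$ in $\cF^{\sep}[[T]]$ form the $t$-adic Tate module of $\phi$. Let $\omega_1,\dots,\omega_d$ be a basis over $\Fq[[T]]$. The matrix $(\tau^i\omega_j)_{i<d}$ is invertible, since modulo $T$ it is the Moore matrix of a basis of $\phi[t]$. Choose $w_s=\sum_kw_{s,k}T^k$ with $\phi_t(w_{s,0})=\xi_s-\gamma_s$ and $\phi_t(w_{s,k})=w_{s,k-1}$. Then $f_s=G_s+b(T)w_s$ satisfies $(\phi_t-T)f_s=b(T)\xi_s-B_s$. Therefore the coordinates $Y'$ defined by
$$Y_{s,i}=\tau^if_s+\sum_{j=1}^dY'_{s,j}\,\tau^i\omega_j$$
are fixed by $*$.

Consider the space of elements of $J$ of degree at most $k$, and its reduced echelon basis with respect to the monomials in $Y'$. The map $*$ sends this basis to a reduced echelon basis of the same space, so it fixes it. Thus $J$ is generated by polynomials $R(Y')$ with coefficients in $\Fq((T))$.

By Fact~\ref{fact:pink} and \eqref{eq:indep}, the group $\Gal(\cF^{\sep}/\cF(\phi_{\tor}))$ translates $Y'$ by all vectors $x$ in an open subgroup of $\Fq[[T]]^{md}$. So $R(Y'+x)\in J$ for a Zariski dense set of $x$. Evaluating at a zero of $J$, we find that $R=0$.
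\end{proof}

\subsection{An auxiliary polynomial}

\begin{proposition}\label{prop:aux}
Assume \eqref{eq:indep}, and let $F\in E[X_1,\dots,X_m]$ be moderate. Then $F$ is constant in each of the following cases:
\begin{enumerate}
\item[(a)] $F(\gamma)$ is negligible;
\item[(b)] we are in setting \textup{(E)}, $\gamma\in E^n$, and $F(\gamma)$ is a nonzero $S$-integer with $\fn(F(\gamma))$ moderate.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $F$ is not constant. Let $\ell\ge1$ be a moderate integer bounding the degrees of the $G_s$, and let $\mu$ be the order of vanishing of $\wt t-t$ at $u=0$. It is finite because $t$ is not constant. Let $M$ be a moderate integer, to be chosen below. Put $N=\mu\ell M+1$, and let $e$ be least with $q^e\ge N$. All series will be truncated modulo $u^N$. By Lemma~\ref{lem:taylor}(b), the series of an element of $E$ of moderate height then becomes a moderate polynomial.

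Put $\varepsilon=0$ in case (a), and $\varepsilon=\wt F(\wt\gamma)/F(\gamma)$ in case (b). By Lemma~\ref{lem:taylor},
$$\Phi(u,X,U)=\wt F(X_1+U_1,\dots,X_m+U_m)-\varepsilon F(X)$$
is a moderate polynomial over $E$, and the coefficients of $\Phi(u,\gamma,\wt\gamma-\gamma)$ modulo $u^N$ are negligible.

\emph{Step 1: a truncated logarithm.} Let $\sum l_i\tau^i$ be the logarithm of $\phi$, so that $l_0=1$ and $l_i(t-t^{q^i})=\sum_{j\ge1}l_{i-j}c_j^{q^{i-j}}$. This recursion gives $h(l_i)=O(q^i)$. Put $\cL=\sum_{i<e}l_i\tau^i$. Then
$$\cL\phi_t=t\cL+\sum_{i<d}\eta_i\tau^{e+i},$$
where the $\eta_i\in K$ have moderate height. Comparing degrees shows that $\eta_{i_0}\ne0$ for some $i_0$. Apply $\cL$ to \eqref{eq:G} and set $T=t$. With $\theta_s=(\cL B_s)(t)\in K$, which has moderate height, we get $\sum_i\eta_i\,(\tau^{e+i}G_s)(t)=b\cL(\gamma_s)-\theta_s$. The coefficients of $\tau^{e+i}G_s$ are $q^e$-th powers, so their Taylor series are constant modulo $u^N$. Hence
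\begin{equation}\label{eq:log}
\sum_{i<d}\wt\eta_i\,(\tau^{e+i}G_s)(\wt t\,)\equiv\wt b\,\wt\cL(\wt\gamma_s)-\wt\theta_s\pmod{u^N}.
\end{equation}
Accordingly, put $Y^\natural_{s,i}=Y_{s,i}$ for $i\ne i_0$, and
$$Y^\natural_{s,i_0}=\wt\eta_{i_0}^{\,-1}\Bigl(\wt b\,\wt\cL(X_s+U_s)-\wt\theta_s-\sum_{i\ne i_0}\wt\eta_iY_{s,i}\Bigr).$$

\emph{Step 2: the construction.} The polynomial $\Phi(0,\xi,U)$ is nonzero of degree $\deg F$. So $\Phi(u,\xi,U)$ has order at most $\deg F$ at the origin, and
$$\mathcal{A}=E(\xi)[u,U]\big/\bigl((u,U)^N,\ \Phi(u,\xi,U)\bigr)$$
has dimension at most $(\deg F)N^m$ over $E(\xi)$. Substitute $T=\wt t$ and $Y=Y^\natural|_{X=\xi}$ in the polynomials in $(T,Y)$ of degree at most $M$ over $E(\xi)$. This maps a space of dimension at least $M^{md+1}/(md+1)!$ to the space of polynomials of degree at most $M$ in $m(d-1)$ variables over $\mathcal{A}$. The latter has dimension $O((\deg F)\ell^mM^{md})$. We choose $M$ moderate and so large that the map has a nonzero kernel.

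We thus have a solution, with $R\ne0$, of the congruence $R(\wt t,Y^\natural)\equiv\Phi R_1$ modulo $(u,U)^N$ at $X=\xi$. This is a linear system in the coefficients of $R$ and $R_1$. It has moderately many equations and unknowns, and its entries are values at $\xi$ of moderate polynomials. By Cramer's rule its solution space has a basis whose entries are, up to sign, minors of the system or zero. So there are moderate polynomials $R(T,X,Y)$, $R_1$, $R_2$ over $E$ such that $R(T,\xi,Y)\ne0$, the polynomial $R_2$ vanishes at $X=\xi$, and
\begin{equation}\label{eq:aux}
R(\wt t,X,Y^\natural)\equiv\Phi R_1+R_2\pmod{(u,U)^N}.
\end{equation}

\emph{Step 3: the contradiction.} In \eqref{eq:aux}, put $X=\gamma$, $U_s=\wt\gamma_s-\gamma_s$, and $Y_{s,i}=(\tau^{e+i}G_s)(\wt t\,)$ for $i\ne i_0$. In setting (A), the coefficients of these series have moderate logarithmic absolute value, by Lemma~\ref{lem:taylor}(a). The coefficients of $R_2$, as polynomials in $X$, vanish on $V$. Hence in both settings the right side has negligible coefficients modulo $u^N$. By \eqref{eq:log}, the left side is congruent to $g(\wt t\,)$, where
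$$g(T)=R\bigl(T,\gamma,(\tau^{e+i}G_s)_{s,i}\bigr)=\sum_{j\le\ell M}g_j(T-t)^j .$$
The coefficients of $u^{\mu j}$ in $g(\wt t\,)$, for $j\le\ell M$, determine the $g_j$ by a triangular system. In setting (A), solving it multiplies absolute values by at most $\exp(CN^2)$. So $g$ is negligible.

Now $g=R^\sharp(P)$, where $R^\sharp$ is obtained from $R$ by replacing $Y$ with its image under the $e$-th iterate of $*$. The polynomial $R^\sharp$ is moderate, because $q^e$ is. The substitution is affine in $Y$, with determinant $\pm\prod_{i<e}(T-t^{q^i})^m$. So $R^\sharp(T,\xi,Y)\neq0$, which contradicts Proposition~\ref{prop:zero}.
\end{proof}

\subsection{The locus is a union of cosets}
We now drop the assumption \eqref{eq:indep}.

\begin{proposition}\label{prop:coset}
In either setting, $\gamma$ lies on its locus $V$. Let $Z$ be a geometric component of $V$ through $\gamma$, and let $m=\dim Z$. After reordering the coordinates, and with $\pi$ the projection to the first $m$ of them, we have $Z=y+\psi(\Ga^m)$, where:
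\begin{enumerate}
\item[(a)] $\psi$ is an $n\times m$ matrix over $\cE$ with entries of moderate degree, and $\pi\psi=\phi_a$ for some nonzero $a\in A$, with $a=1$ if $m=0$ or $m=n$;
\item[(b)] $y\in\Lambda^n$, $\pi(y)=0$, and $h(y)$ and $[E(y):E]$ are moderate;
\item[(c)] $\gamma=y+\psi(\gamma')$ with $\gamma'\in\Lambda^m$ of moderate level, and no nonzero moderate polynomial over an extension of $E$ of moderate degree vanishes at $\gamma'$.
\end{enumerate}
\end{proposition}

\begin{proof}
At first let $Z$ be any geometric component, with generic point $\xi$. Reorder the coordinates so that the $\xi_s-\gamma_s$ with $s\le m$ form a maximal $\cE$-independent family. Then $\pi(V)$ is dense in $\Ga^m$. For otherwise Lemma~\ref{lem:elim}(b) would give a nonconstant moderate polynomial in $X_1,\dots,X_m$ vanishing on $V$, contrary to Proposition~\ref{prop:aux}(a). So $\dim Z\ge m$.

For $j>m$, write $\xi_j-\gamma_j\equiv\sum_{s\le m}e_{js}(\xi_s-\gamma_s)$ modulo torsion, with $e_{js}$ in the field $\cE\otimes_A\Fq(t)$. Let $a\in A$ be monic of least degree such that all $\psi_{js}=ae_{js}$ lie in $\cE$. Complete these rows to a matrix $\psi$ with $\pi\psi=\phi_a$, and put $H=\psi(\Ga^m)$. The form
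$$\lambda_j(x)=\phi_a(x_j)-\sum_{s\le m}\psi_{js}(x_s)$$
is constant on $Z$, and its value differs from $\lambda_j(\gamma)$ by a torsion point. The fibers of $(\lambda_j)_{j>m}$ are finite unions of translates of $H$. Hence $\dim Z=m$ and $Z=y+H$, where we may take $\pi(y)=0$. Then $\phi_a(y_j)=\lambda_j(y)\in\Lambda$, so $y\in\Lambda^n$. As $y$ lies in the finite moderate variety $V\cap\ker\pi$, each of its coordinates is a root of a nonzero moderate polynomial over $E$. This proves (b).

The degree of $H$ is that of $Z$, so it is moderate. The module $\psi(\phi[a]^m)$ lies in the finite set $H\cap\ker\pi$. If $a'$ kills it, then $a'\psi_{js}\in a\cE$ for all $j,s$, so $a$ divides $a'$. Hence $|a|\le\deg H$. The image under $\psi$ of the $s$-th axis is a component of a linear section of $H$, so it is a curve of degree at most $\deg H$. Comparing the degrees of the functions $x_j$ and $x_s$ on it gives $\deg\psi_{js}\le|a|^d\deg H$. This proves (a).

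It is clear that $\gamma\in V$ in setting (E). In setting (A), let $f_j$ be the minimal polynomial of $\lambda_j(y)$ over $K$. Then $f_j\circ\lambda_j$ is moderate and vanishes on $V$, so $f_j(\lambda_j(\gamma))$ is negligible. Hence so is one of its factors $\lambda_j(\gamma)-\lambda_j(y)^\sigma$. This factor is a torsion point, and it has moderate level by Lemma~\ref{lem:level}. By Lemma~\ref{lem:taylor}(a), it is zero. So $\gamma$ lies on a $K$-component $V'$ of the $m$-dimensional variety defined by the $f_j\circ\lambda_j$. The equations of $V'$ are moderate and vanish at $\gamma$, so $V\subset V'$. Thus $V=V'$ contains $\gamma$.

Now take $Z$ through $\gamma$, and write $\gamma=y+\psi(\gamma')$. Then $\phi_a(\gamma')=\pi(\gamma)$, so $\gamma'\in\Lambda^m$ has moderate level. If a polynomial as in (c) vanished at $\gamma'$, its norm would define a moderate hypersurface over $E$ through $\gamma'$. The image of this hypersurface under $\phi_a$ is moderate, by Lemma~\ref{lem:elim}(b) applied to the graph. It contains $\pi(\gamma)$, hence $\pi(V)$, which is impossible.
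\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If no $\kappa$ exists, then for each $\iota$ there are $\delta$, $F$, $\gamma$ as in the theorem with $F(\gamma)\ne0$ and $\log|F(\gamma)|_v<-\delta^\iota$. We are in setting (A), and $F$ is moderate and negligible at $\gamma$. So $F$ vanishes on the locus of $\gamma$, which contains $\gamma$ by Proposition~\ref{prop:coset}. This is a contradiction.
\end{proof}

The second case of Proposition~\ref{prop:aux} controls integral points of large height.

\begin{proposition}\label{prop:height}
Fix $F\in K[X_1,\dots,X_n]$ with $S$-integral coefficients. Suppose that $F(\gamma)\ne0$ and that $\ell(\gamma)$ and $\fn(F(\gamma))$ are moderate. Then $F$ is constant on a coset $y+\psi(\Ga^m)$ of dimension $m\ge0$ through $\gamma$, where $y\in\Lambda^n$ has moderate level and height, and the entries of $\psi$ are endomorphisms of moderate degree.
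\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:coset} in setting (E) with $E=K(\gamma)$. The point $y=\gamma-\psi(\gamma')$ has moderate level and is defined over $E'=E(\gamma')$. Since $\phi_a(\gamma')=\pi(\gamma)$, the degree $[E':E]$ is moderate. By Proposition~\ref{prop:coset}(c), the locus of $\gamma'$ over $E'$ is all of $\Ga^m$. If $m\ge1$, then \eqref{eq:indep} holds for $\gamma'$, and Proposition~\ref{prop:aux}(b) shows that $F(y+\psi(X))$ is constant.
\end{proof}

\section{Proofs of main theorems}\label{sec:main}

If a polynomial $F$ in $m$ variables has no zero on $y+\phi[a]^m$, we put
$$\fn_a(F,y)=\frac1{|a|^{dm}}\sum_{\zeta\in\phi[a]^m}\fn\bigl(F(y+\zeta)\bigr).$$
We will bound this average from above by the value of $\fn\circ F$ at a sufficiently general division point, up to a small error, and from below by a positive constant.

\subsection{Galois orbits and torsion translates}
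For $L\ge2$ and a list of $L^m$ points $x_j\in\bK^m$, let $\Delta_L$ be the determinant of the values at the $x_j$ of the monomials of degree less than $L$ in each variable. It is unchanged when all $x_j$ are translated by the same point. It is nonzero on a product of $m$ sets of $L$ elements each.

\begin{lemma}\label{lem:vandermonde}
For $v\in S$ we have $\log|\Delta_L|_v\le(L-1)\sum_j\hhat_v(x_j)+CL^m\log L$.
\end{lemma}

\begin{proof}
For $i<L$, write $i=\sum_ki_kq^{dk}$ with $0\le i_k<q^d$. The polynomial $g_i(X)=\prod_k\phi_{t^k}(X)^{i_k}$ is monic of degree $i$, and $\log|g_i(x)|_v\le i\,\hhat_v(x)+C\log L$. Replacing the monomials by products of the $g_i$ does not change $\Delta_L$. Now expand the determinant.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $E/K$ be finite, and let $F\in E[X_1,\dots,X_m]$ have $S$-integral coefficients. Let $\gamma,y\in\Lambda^m$, let $L=|a|^d\ge2$, and let $k\ge1$ be an integer. Put $L'=L+k\deg F$ and $\theta=(L'/L)^m$. Assume that no nonzero polynomial over $E$ of degree less than $L'$ in each variable vanishes at $\gamma$. Let $M\ge0$ satisfy $\log|F(\gamma)^\sigma|_v\ge-M$ for all $v\in S$ and all conjugates over $K$. Then, whenever the left side is defined,
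$$\fn_a(F,y)\le\theta\,\fn(F(\gamma))+(\theta-1)M\,\#S+\frac{C\theta\log L'+L'\,\hhat(y-\gamma)}{k},$$
where $C$ depends only on $\phi$, $K$, $S$, and $m$.
\end{lemma}

\begin{proof}
Put $N=L^m$, $N'=(L')^m$, and $\mathbf{y}=y+\phi[a]^m$. Since $\gamma$ is separable over $E$, our assumption provides $E$-conjugates $\mathbf{x}=(x_1,\dots,x_{N'})$ of $\gamma$ with $\Delta_{L'}(\mathbf{x})\ne0$. On polynomials of degree less than $L'$ in each variable, evaluation at a point of $\mathbf{y}$ is then a linear combination of the evaluations at the $x_j$. By Cramer's rule, the maximal minors of the resulting $N\times N'$ matrix are $\pm\Delta_{L'}(\mathbf{y},(x_j)_{j\notin J})/\Delta_{L'}(\mathbf{x})$, where $\#J=N$. Apply this to $F^k$ times the monomials of degree less than $L$ in each variable. The Cauchy--Binet formula gives
\begin{multline*}
\Delta_{L'}(\mathbf{x})\,\Delta_L(\mathbf{y})\prod_{w\in\mathbf{y}}F(w)^k\\
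=\sum_{\#J=N}\pm\,\Delta_{L'}\bigl(\mathbf{y},(x_j)_{j\notin J}\bigr)\,\Delta_L\bigl((x_j)_{j\in J}\bigr)\prod_{j\in J}F(x_j)^k .
\end{multline*}
In the determinants on the right, translate all points by $-\gamma$. The $x_j-\gamma$ are torsion. By Lemma~\ref{lem:vandermonde}, the logarithm of the absolute value of the right side at $v\in S$ is at most
$$CN'\log L'+NL'\,\hhat_v(y-\gamma)+k\sum_{j=1}^{N'}\log|F(x_j)|_v+k(N'-N)M .$$
The same holds for each conjugate of the identity. Average over the conjugates and sum over $v\in S$. The two determinants on the left are nonzero $S$-integers, so $\fn$ is nonnegative on them. Dividing by $kN$ gives the lemma.
\end{proof}

\begin{proposition}\label{prop:upper}
Fix $F\in K[X_1,\dots,X_n]$ with $S$-integral coefficients. Let $\gamma\in\Lambda^n$ have moderate level and height, with $F(\gamma)\ne0$ and $\fn(F(\gamma))\le2$. Write $\gamma=y+\psi(\gamma')$ as in Proposition~\ref{prop:coset}, in setting \textup{(E)} with $E=K$. Assume that $m\ge1$, and put $F_1=F(y+\psi(X))$. Then there is $j=O(\log\delta)$ such that
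$$\fn_{t^j}(F_1,y')\le\fn(F(\gamma))+1/\delta$$
for every $y'\in\Lambda^m$ with $\hhat(y'-\gamma')\le q^{-dj}$ for which the left side is defined.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:compare} to $F_1$, $\gamma'$, and $y'$ over $K(y)$. For $v\in S$, each conjugate of $\gamma$ satisfies $\log|\gamma^\sigma|_v\le\hhat(\gamma)+C$. As $F_1(\gamma')=F(\gamma)$, Theorem~\ref{thm:lower} allows us to take $M$ moderate.

No nonzero polynomial over $K(y)$ of moderate degree vanishes at $\gamma'$. Indeed, consider the polynomials of at most that degree that vanish at all $K(y)$-conjugates of $\gamma'$. The reduced echelon basis of this space is defined over $K(y)$. Since $\phi_a(\gamma')=\pi(\gamma)$, the height of $\gamma'$ is moderate, so this basis is moderate by Cramer's rule. By Proposition~\ref{prop:coset}(c), it is empty.

Now take $L=q^{dj}\ge(\deg F_1)^2$ and $k=\lceil\sqrt L\,\rceil$. The bound in Lemma~\ref{lem:compare} exceeds $\fn(F(\gamma))$ by
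$$O\bigl(((M+1)\deg F_1+\log L)/\sqrt L\,\bigr).$$
This is at most $1/\delta$ for a suitable moderate $L$.
\end{proof}

\subsection{Lower bounds for the averages}
For a nonzero polynomial $f=c\prod_i(U-z_i)\in\bK[U]$ in one variable, put
$$\fm(f)=\fn(c)+\sum_i\sum_{v\in S}\langle\hhat_v(z_i)\rangle .$$
Then $\fm(fg)=\fm(f)+\fm(g)$.

\begin{lemma}\label{lem:mahler}
The supremum of $\fn(f(\zeta))$, over the $\zeta\in\phi_{\tor}$ with $f(\zeta)\ne0$, is at least $\fm(f)$.
\end{lemma}

\begin{proof}
Choose $\zeta_0\in\phi_{\tor}$ so that no $\zeta_0-z_i$ is killed by a power of $t$. Then
$$\fn_{t^j}(f,\zeta_0)=\fn(c)+\sum_iq^{-dj}\,\fn\bigl(\phi_{t^j}(\zeta_0-z_i)\bigr).$$
For nontorsion $x$ we have $q^{-dj}\log|\phi_{t^j}(x)|_v\to\hhat_v(x)$ at every place, by \cite[Corollary 3.13]{GT}. The same is clear for a torsion point not killed by a power of $t$. So these averages tend to $\fm(f)$.
\end{proof}

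\begin{proposition}\label{prop:positive}
Let $F\in K[X_1,\dots,X_n]$ be absolutely irreducible with $S$-integral coefficients, and suppose that its zero set $D$ is not a coset. There is $c>0$ such that for every $y\in\Lambda^n$ and every nonzero $a\in A$, some $y'\in y+\phi_{\tor}^n$ satisfies $\fn_a(F,y')\ge c$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the group of torsion points $\zeta$ with $D+\zeta=D$. By Fact~\ref{fact:scanlon}, the identity component $H$ of its Zariski closure is $\phi$-stable. Since $D+H=D$ and $D$ is not a coset, $H$ has codimension at least $2$. So some coordinate plane, say that of $X_{n-1}$ and $X_n$, has finite intersection with $H$, and hence with $\Sigma$. In particular $F$ involves $X_n$. Let $p^\nu$ be the largest power of $p$ such that $F$ is a polynomial in $X_1,\dots,X_{n-1},X_n^{p^\nu}$.

Let $\fp\in A$ be a monic prime of large degree, and let $\cT$ be the group $\phi[\fp]^2$ in our plane. No place of $S$ divides $\fp$, and $\cT\cap\Sigma=0$. For $x\in\Lambda^n$ and $\zeta\in\cT$, define $f_\zeta\in\bK[U]$ by
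$$f_\zeta(U)^{p^\nu}=F(x+\zeta+U\mathbf{e}_n),$$
where $\mathbf{e}_n$ is the last basis vector. Its coefficients are $S$-integers. The translates of $D$ by $\cT$ are distinct. So for $x$ in a dense open set, the polynomial $g=\prod_{\zeta\in\cT}f_\zeta$ has simple roots and has degree $N=p^{-\nu}(\deg_{X_n}F)\,\#\cT$. We claim that $\fm(g)\ge1$ for all such $x$.

By Lemma~\ref{lem:vandermonde},
\begin{equation}\label{eq:discupper}
\fn(\Disc g)\le(2N-2)\,\fm(g)+CN\log N .
\end{equation}
On the other hand, $\Disc g$ is, up to sign, the product of the discriminants of the $f_\zeta$ and the resultants of the ordered pairs $f_\zeta,f_{\zeta'}$ with $\zeta\ne\zeta'$. All these factors are $S$-integers. At a place $v\mid\fp$, the coefficients of $f_\zeta-f_{\zeta'}$ have absolute value at most $|\zeta-\zeta'|_v^{1/p^\nu}$, and hence so does the resultant. Consider the points $(\zeta_0,\phi_{a'}(\zeta_0))\in\cT$ with $0\ne\zeta_0\in\phi[\fp]$ and $a'\in A/\fp$. Each has absolute value $|\zeta_0|_v$, and the product of the $\zeta_0$ is $\pm\fp$. Therefore
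$$-\sum_{0\ne\zeta\in\cT}\log|\zeta|_v\ge-q^{\deg\fp}\log|\fp|_v .$$
The same applies to all conjugates of $g$. Summing over $v\mid\fp$, we obtain
\begin{equation}\label{eq:disclower}
\fn(\Disc g)\ge p^{-\nu}\,\#\cT\,q^{\deg\fp}\,h(t)\deg\fp .
\end{equation}
Since $N=O(\#\cT)$ and $\log N=O(\deg\fp)$, inequalities \eqref{eq:discupper} and \eqref{eq:disclower} prove the claim once $\deg\fp$ is large, independently of $x$. We fix such a prime.

After translating $y$ by a torsion point, we may assume that the set $\mathbf{y}=y+\phi[a\fp]^n$ lies in our open set. It is a union of translates of $\cT$, so $f(U)=\prod_{x\in\mathbf{y}}F(x+U\mathbf{e}_n)$ satisfies $\fm(f)\ge\#\mathbf{y}/\#\cT$. By Lemma~\ref{lem:mahler}, there is $\zeta\in\phi_{\tor}$ with
$$\fn_{a\fp}(F,y+\zeta\mathbf{e}_n)\ge c:=1/(2\,\#\cT).$$
The left side is an average of values $\fn_a(F,y')$ with $y'\in y+\phi_{\tor}^n$, so one of them is at least $c$.
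\end{proof}

\subsection{Dimension one}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We may assume that $\Lambda$ contains $\Gamma$ and $\alpha$. If the first claim fails, then, after subtracting $\alpha$, we obtain a sequence of distinct $S$-units $\gamma\in\Lambda$ with $\hhat(\gamma)\ge\epsilon$. Take $\delta=\ell(\gamma)+1$, which tends to infinity, and $F=X$.

In Proposition~\ref{prop:height} we must have $m=0$, so $\gamma$ has moderate height. In Proposition~\ref{prop:coset}, applied in setting (E) with $E=K$, we must then have $m=1$. Otherwise $\gamma$ would have moderate degree, and Lemma~\ref{lem:level}(c) would give $\delta=O(\log\delta)$. So Proposition~\ref{prop:upper} applies with $F_1=F$ and $\gamma'=\gamma$. It gives $j$ such that $f(U)=\phi_{t^j}(\gamma+U)$ satisfies $\fn(f(\zeta))\le q^{dj}/\delta$ for all torsion points $\zeta$. Since $\fm(f)=q^{dj}\hhat(\gamma)$, Lemma~\ref{lem:mahler} gives $\epsilon\le1/\delta$, a contradiction.

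If $\alpha\notin\Gamma$, then $\alpha$ has positive distance from the subspace $\Gamma/\phi_{\tor}$ of $\Lambda/\phi_{\tor}$. So the second claim follows from the first.
\end{proof}

\subsection{Descent on the level}
For $s\ge1$, let $\cR_s\subset\Ga^n$ be the union of the hypersurfaces $\sum_ie_i(x_i)=\alpha$, where the $e_i\in\cE$ are not all zero and have degree at most $q^s$, and $\alpha\in\Lambda$ has level at most $s$. Then $\cR_s$ is a finite union of cosets of codimension one, and its degree is $q^{O(s)}$. Every point of $\Lambda^n$ outside $\cR_s$ has level greater than $s$.

\begin{proposition}\label{prop:descent}
Let $F$ and $D$ be as in Proposition~\ref{prop:positive}. There is $s\ge1$ such that $\fn(F(\gamma))>1/s$ for all $\gamma\in\Lambda^n$ outside $D\cup\cR_s$.
\end{proposition}

\begin{proof}
Suppose not. Then for each $\iota$ the set
$$\Omega_\iota=\bigl\{\gamma\in\Lambda^n\setminus(D\cup\cR_\iota)\;:\;\fn(F(\gamma))\le1/\iota+1/\ell(\gamma)\bigr\}$$
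is nonempty. Let $\delta>\iota$ be the least level of one of its points.

Apply Proposition~\ref{prop:height} to a point of $\Omega_\iota$ of level $\delta$. The resulting coset $y+\psi(\Ga^m)$ is not contained in $\cR_\iota$. So some $\zeta\in\phi[t^j]^m$ with $j=O(\iota+\log\delta)$ satisfies $\gamma:=y+\psi(\zeta)\notin\cR_\iota$. This point $\gamma$ has moderate level and moderate height. Since $F$ is constant on the coset, we have
\begin{equation}\label{eq:small}
\gamma\notin D\cup\cR_\iota,\qquad\fn(F(\gamma))\le1/\iota+1/\delta .
\end{equation}

From now on let $m$, $a$, $y$, $\psi$, $\gamma'$ be the data attached to this $\gamma$ by Proposition~\ref{prop:coset}, in setting (E) with $E=K$. If $m=n$, then Propositions~\ref{prop:upper} and~\ref{prop:positive} give $c\le1/\iota+2/\delta$, which is false for large $\iota$. So $m<n$.

By Lemma~\ref{lem:level}(c) we have $\ell(y)=O(\log\delta)$. The relation
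$$\phi_a(\gamma_n)-\sum_{s\le m}\psi_{ns}(\gamma_s)=\phi_a(y_n)$$
shows that $\gamma\in\cR_{s'}$ for some $s'=O(\log\delta)$. Hence $\iota=O(\log\delta)$, and $\cR_\iota$ has moderate degree. We now construct $\gamma^\flat\in\Lambda^n\setminus(D\cup\cR_\iota)$ with
\begin{equation}\label{eq:flat}
\ell(\gamma^\flat)=O(\log\delta),\qquad\fn(F(\gamma^\flat))\le1/\iota+2/\delta .
\end{equation}

If $m=0$, take $\gamma^\flat=y=\gamma$. Otherwise let $j$ be as in Proposition~\ref{prop:upper}. By Lemma~\ref{lem:level}(a), the coordinates of $\gamma'$ in the basis $(\beta_i)$ have degree $O(\log\delta)$ at most. Truncating their expansions in powers of $1/t$, we find $y'\in\Lambda^m$ of level $O(\log\delta)$ with $\hhat(y'-\gamma')\le q^{-dj}$.

The inverse image of $D\cup\cR_\iota$ under $x\mapsto y+\psi(x)$ does not contain $\gamma'$, so it is the zero set of a nonzero polynomial of moderate degree. The same is true of the union of its translates by $\phi[t^j]^m$. After adding to $y'$ a torsion point of level $O(\log\delta)$, we may therefore assume that $y'+\phi[t^j]^m$ avoids this inverse image. By Proposition~\ref{prop:upper} and \eqref{eq:small}, one of the points $\gamma^\flat=y+\psi(y'+\zeta)$, with $\zeta\in\phi[t^j]^m$, satisfies \eqref{eq:flat}.

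For large $\iota$ we have $\ell(\gamma^\flat)\le\delta/2$. So $\gamma^\flat\in\Omega_\iota$, contrary to the choice of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\Gamma\subset\Lambda^n$ and that the geometric components of $D$ are defined over $K$. If one of them is not a coset, then we are in case (i), and Proposition~\ref{prop:descent} shows that the $S$-integral points lie in some $\cR_s$.

So assume that all components $D_1,\dots,D_k$ are cosets. Then $D_j=\{\mu_j(x)=\alpha_j\}$, where $\mu_j$ is an absolutely irreducible additive polynomial with $\phi$-stable kernel. Its linear part is nonzero, and $\mu_j\phi_a=\phi^{(j)}_a\mu_j$ for a Drinfeld module $\phi^{(j)}$ of generic characteristic. The restriction of $\mu_j$ to a suitable axis is an isogeny $\phi\to\phi^{(j)}$. In particular, $\mu_j$ maps $\phi_{\tor}^n$ onto $\phi^{(j)}_{\tor}$, and there is an isogeny $\nu_j:\phi^{(j)}\to\phi$. Enlarge $K$, $\Lambda$, and $S$ so that these data are defined over $K$, their nonzero coefficients are $S$-units, and $\nu_j(\alpha_j)\in\Lambda$.

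Suppose that the $S$-integral points of $\Gamma$ do not lie in finitely many cosets of dimension less than $n$. The fibers of each $\mu_j$ are such cosets. So there is a sequence of $S$-integral points $\gamma\in\Gamma$ along which no $\mu_j$ repeats a value. Theorem~\ref{thm:one}, applied to $\phi^{(j)}$, shows that the canonical height of $\mu_j(\gamma)-\alpha_j$ tends to $0$. Hence $\hhat(\nu_j\mu_j(\gamma)-\nu_j(\alpha_j))\to0$ for all $j$. The image of $\Gamma$ under $(\nu_j\mu_j)_j$ is an $\Fq(t)$-subspace of $(\Lambda/\phi_{\tor})^k$, so it contains the class of $(\nu_j(\alpha_j))_j$. Thus there is $y\in\Gamma$ such that every $\zeta_j=\alpha_j-\mu_j(y)$ is torsion for $\phi^{(j)}$. This says that $D-y$ is a torsion hypersurface, and (i) follows.

Conversely, suppose that such a point $y$ exists. Let $\fp$ and $\fp'$ be distinct primes that do not divide the orders of the $\zeta_j$. Take $\zeta\in\phi[\fp]^n$ and $\zeta'\in\phi[\fp']^n$ outside all the kernels of the $\mu_j$. Then $\mu_j(y+\zeta+\zeta')-\alpha_j$ is a torsion point whose order is divisible by $\fp\fp'$. It is an $S$-unit, because at $v\notin S$ a torsion point in the open unit disc is killed by a power of the prime below $v$. The points $y+\zeta+\zeta'$ lie in $\Gamma$, and they are Zariski dense as $\fp$ and $\fp'$ vary. This proves (ii).
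\end{proof}

\section{Further directions}\label{sec:further}

Our proofs give no value for the exponent $\kappa$ in Theorem~\ref{thm:lower}, and no bound for the cosets in Theorem~\ref{thm:main}. It would be interesting to make both explicit. For fixed $F$, one may ask whether the lower bound in Theorem~\ref{thm:lower} can be taken linear in the level, and whether the upper bound on $|\gamma|_v$ can be dropped.

One cannot enlarge $\Gamma$ in Theorem~\ref{thm:one} by adding all points of small height. Ghioca \cite{Ghioca} gives points of the Carlitz module whose heights tend to $0$ and which are integral with respect to a fixed nontorsion point. On the other hand, it is natural to ask for a version of Theorem~\ref{thm:main} for products of nonisogenous Drinfeld modules, or for abelian $t$-modules. The first requirement would be a substitute for Fact~\ref{fact:pink} in the proof of Proposition~\ref{prop:zero}.

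\begin{thebibliography}{99}

\bibitem{AD} F.~Amoroso and S.~David, \emph{Minoration de la hauteur normalis\'ee dans un tore}, J. Inst. Math. Jussieu \textbf{2} (2003), 335--381.

\bibitem{Anderson} G.~W.~Anderson, \emph{$t$-motives}, Duke Math. J. \textbf{53} (1986), 457--502.

\bibitem{Baker} M.~Baker, \emph{A lower bound for average values of dynamical Green's functions}, Math. Res. Lett. \textbf{13} (2006), 245--257.

\bibitem{BIR} M.~Baker, S.~Ih, and R.~Rumely, \emph{A finiteness property of torsion points}, Algebra Number Theory \textbf{2} (2008), 217--248.

\bibitem{Bosser} V.~Bosser, \emph{Minorations de formes lin\'eaires de logarithmes pour les modules de Drinfeld}, J. Number Theory \textbf{75} (1999), 279--323.

\bibitem{Breuer} F.~Breuer, \emph{Torsion bounds for elliptic curves and Drinfeld modules}, J. Number Theory \textbf{130} (2010), 1241--1250.

\bibitem{BM} W.~D.~Brownawell and D.~W.~Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 427--434.

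\bibitem{CG} S.~Coccia and D.~Ghioca, \emph{A variant of Siegel's theorem for Drinfeld modules}, J. Number Theory \textbf{216} (2020), 142--156; arXiv:2303.00118.

\bibitem{Denis} L.~Denis, \emph{Hauteurs canoniques et modules de Drinfeld}, Math. Ann. \textbf{294} (1992), 213--223.

\bibitem{Galateau} A.~Galateau, \emph{Le probl\`eme de Bogomolov effectif sur les vari\'et\'es ab\'eliennes}, Algebra Number Theory \textbf{4} (2010), 547--598.

\bibitem{Ghioca} D.~Ghioca, \emph{Integral points for Drinfeld modules}, J. Number Theory \textbf{140} (2014), 93--121; arXiv:1307.3747.

\bibitem{GT} D.~Ghioca and T.~J.~Tucker, \emph{Equidistribution and integral points for Drinfeld modules}, Trans. Amer. Math. Soc. \textbf{360} (2008), 4863--4887; arXiv:math/0609120.

\bibitem{GT2} D.~Ghioca and T.~J.~Tucker, \emph{Siegel's theorem for Drinfeld modules}, Math. Ann. \textbf{339} (2007), 37--60.

\bibitem{Goss} D.~Goss, \emph{Basic structures of function field arithmetic}, Springer, Berlin, 1996.

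\bibitem{GI} D.~Grant and S.~Ih, \emph{Integral division points on curves}, Compos. Math. \textbf{149} (2013), 2011--2035.

\bibitem{JLS} R.~de Jong, N.~Looper, and F.~Shokrieh, \emph{Integral torsion points on abelian varieties over function fields}, arXiv:2601.19757.

\bibitem{Kollar} J.~Koll\'ar, \emph{Sharp effective Nullstellensatz}, J. Amer. Math. Soc. \textbf{1} (1988), 963--975.

\bibitem{Nishioka} K.~Nishioka, \emph{Mahler functions and transcendence}, Lecture Notes in Math., vol.~1631, Springer, Berlin, 1996.

\bibitem{Papanikolas} M.~A.~Papanikolas, \emph{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent. Math. \textbf{171} (2008), 123--174.

\bibitem{Pink} R.~Pink, \emph{Kummer theory for Drinfeld modules}, Algebra Number Theory \textbf{10} (2016), 215--234; arXiv:1202.4732.

\bibitem{Poonen} B.~Poonen, \emph{Local height functions and the Mordell--Weil theorem for Drinfeld modules}, Compositio Math. \textbf{97} (1995), 349--368.

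\bibitem{Scanlon} T.~Scanlon, \emph{Diophantine geometry of the torsion of a Drinfeld module}, J. Number Theory \textbf{97} (2002), 10--25.

\bibitem{Siegel} C.~L.~Siegel, \emph{\"Uber einige Anwendungen diophantischer Approximationen}, Abh. Preuss. Akad. Wiss. Phys.-Math. Kl. (1929), no.~1.

\end{thebibliography}

\end{document}
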